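\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}[1]{E_{{\le}{\le}#1}}

\begin{document}

\title{Crossing-minimal drawings of $K_n$ with too few\\ ${\le}{\le}k$-edges for every region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Harary--Hill bound
$Z(n):=\frac14\lfloor\frac n2\rfloor\lfloor\frac{n-1}2\rfloor\lfloor\frac{n-2}2\rfloor\lfloor\frac{n-3}2\rfloor$
was verified for 2-page, monotone, cylindrical, shellable, bishellable and seq-shellable drawings of $K_n$ by one method. A suitable region is made unbounded, and the drawing is then shown to have at least $3\binom{k+3}{3}$ ${\le}{\le}k$-edges for each $k$. We prove that such a region need not exist, even in a crossing-minimal drawing. For every large $n$ we construct a drawing with exactly $Z(n)$ crossings in which all regions violate the inequality, for the same linear range of values of $k$. A positive fraction of its edges must be redrawn before it becomes shellable in any of these senses. We also determine asymptotically the number of ${\le}{\le}k$-edges of Moon's random spherical drawings, for every region. It is below $3\binom{k+3}{3}$ whenever $n/3\le k\le(1/2-\varepsilon)n$.
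\end{abstract}

\section{Introduction}\label{sec:intro}

Harary and Hill~\cite{HH} conjectured that no drawing of $K_n$ has fewer than $Z(n)$ crossings. The conjecture was proved in 2026 by an algebraic argument~\cite{OpenAI}; see~\cite{Balko,Salazar} for expositions. Much of the earlier progress came from a combinatorial method. It was developed for rectilinear drawings in~\cite{AF,LVWW}, and carried over to topological drawings by \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos and Salazar~\cite{2page,shell}. This paper is about the reach of that method.

We draw graphs on the sphere. A drawing is \emph{good} if its edges are simple arcs and any two have at most one common point, which is a common endpoint or a crossing. Let $D$ be a good drawing of $K_n$ and let $R$ be a \emph{region} of $D$, that is, a component of its complement. We think of $R$ as the unbounded region. For vertices $p,q,r$, the closed curve $pqr$ is simple, and we put $r$ \emph{on the left} of the directed edge $pq$ if the disk to the left of this curve does not contain $R$. Otherwise $r$ is \emph{on the right}. An edge $e$ is a \emph{$j$-edge} if the smaller of its two sides has $j=j(e)$ vertices. Writing $x_+=\max(x,0)$, the number of \emph{${\le}{\le}k$-edges} is
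\[
\EE{k}(D,R):=\sum_e\bigl(k+1-j(e)\bigr)_+ .
\]
For every region $R$, the number of crossings of $D$ equals~\cite{2page}
\begin{equation}\label{eq:cr}
2\sum_{k=0}^{\lfloor n/2\rfloor-2}\EE{k}(D,R)
-\frac12\binom n2\Bigl\lfloor\frac{n-2}2\Bigr\rfloor
-\frac{1+(-1)^n}{2}\,\EE{\lfloor n/2\rfloor-2}(D,R).
\end{equation}
This expression is at least $Z(n)$ if
\begin{equation}\label{eq:bound}
\EE{k}(D,R)\ge 3\binom{k+3}{3}
\end{equation}
for all $0\le k\le\lfloor n/2\rfloor-2$. In that case we say that $R$ \emph{certifies} $D$.

Certifying regions exist in every 2-page drawing~\cite{2page} and every monotone drawing~\cite{BFK,shell}. They exist in every $s$-shellable drawing with $s\ge n/2$, which covers the crossing-minimal cylindrical drawings~\cite{shell}. They also exist in the larger classes of bishellable~\cite{bishell} and seq-shellable~\cite{seq} drawings. The choice of $R$ matters: Balko, Fulek and Kyn\v cl~\cite{BFK} found cylindrical drawings in which one particular region violates~\eqref{eq:bound}. As observed at the end of~\cite{shell}, this is repaired by passing to another region. Non-shellable drawings with $Z(n)$ crossings are known~\cite{nonshell}, but we know of no earlier drawing for which all regions were shown to fail.

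One could therefore hope that a sufficiently general notion of shellability would cover all good drawings, or at least all crossing-minimal ones. Our main result, proved in Section~\ref{sec:balanced}, rules this out for every notion that implies~\eqref{eq:bound}.

\begin{theorem}\label{th:main}
There is an $\eta>0$ such that for every sufficiently large $n$ there is a good drawing $D_n$ of $K_n$ with exactly $Z(n)$ crossings and the following property. For every region $R$ of $D_n$ and every integer $k$ with $(\frac12-\eta)n\le k\le\frac n2-12$,
\[
\EE{k}(D_n,R)\le 3\binom{k+3}{3}-\frac1{20}\Bigl(\frac n2-k\Bigr)n^2 .
\]
\end{theorem}

Thus it does not help to let the region depend on $k$. The failure also survives large alterations of the drawing.

\begin{corollary}\label{cor:far}
There is a $c>0$ such that, for large $n$, no good drawing obtained from $D_n$ by redrawing at most $cn^2$ edges has a certifying region. In particular, no such drawing is $s$-shellable with $s\ge n/2$, bishellable or seq-shellable.
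\end{corollary}

The drawings $D_n$ are \emph{spherical}: their vertices are points of the unit sphere $S^2$, no three on a great circle, and their edges are shortest arcs. Every spherical drawing is good. Moon~\cite{Moon} showed that a random one has $Z(n)+O(n^3)$ crossings on average. For these nearly optimal drawings we can say much more precisely how~\eqref{eq:bound} fails. Call a sequence of spherical drawings of $K_n$, $n\to\infty$, \emph{equidistributed} if the uniform probability measures on their vertex sets converge weakly to the uniform measure on $S^2$. Moon's drawings are equidistributed almost surely. For $0\le s\le1$ put
\begin{equation}\label{eq:phi}
\varphi(s):=\frac1{16}\Bigl(1+\frac{(1-2s)(3-2s)}{\cos^2\pi s}-\frac8\pi(1-s)\tan\pi s\Bigr),
\end{equation}
extended by continuity to $s=1/2$.

\begin{theorem}\label{th:moon}
In an equidistributed sequence of spherical drawings $D$,
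\[
\EE{k}(D,R)=\frac{n^3}{4}\,\varphi\Bigl(1-\frac{2k}{n}\Bigr)+o(n^3),
\]
uniformly over all regions $R$ and all $0\le k\le\lfloor n/2\rfloor-2$. For each $\varepsilon>0$ and all large $n$, every region violates~\eqref{eq:bound} for every $k$ with $n/3\le k\le(\frac12-\varepsilon)n$.
\end{theorem}

Near $k=5n/12$ the shortfall is more than seven percent. In Section~\ref{sec:moon} we prove Theorem~\ref{th:moon}, and deduce that lower bounds on the individual numbers $\EE{k}$, valid for all good drawings and all regions, cannot give more than $0.96\,Z(n)$ through~\eqref{eq:cr}.

These are negative results. They do not settle the conjecture of Balko, Fulek and Kyn\v cl~\cite{BFK} that a further cumulated form of~\eqref{eq:bound} always holds. We return to it in Section~\ref{sec:remarks}.

\section{$k$-edges in balanced drawings and proof of Theorem~\ref{th:main}}\label{sec:balanced}

A spherical drawing of $K_n$, with $n$ even, is \emph{balanced} if each great circle through two vertices has $(n-2)/2$ vertices on either side. Wagner~\cite{Wagner} observed that such drawings have $Z(n)$ crossings. We use the following form of this fact.

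\begin{proposition}[{\cite{SW,Wagner}}]\label{pro:SW}
If every open hemisphere contains at least $\lfloor (n-2)/2\rfloor$ vertices of a spherical drawing of $K_n$, then the drawing has exactly $Z(n)$ crossings.
\end{proposition}

An open hemisphere can be rotated, without gaining a vertex, until its boundary contains two vertices. Hence Proposition~\ref{pro:SW} applies to every balanced drawing, and also to every drawing obtained from a balanced one by deleting a vertex.

We first show that a region can certify a balanced drawing only if about a quarter of the edges, or more, have equally many vertices on their two sides. Then we construct balanced drawings in which no region comes close to this.

\subsection{The sides of an edge in a spherical drawing}

Let $D$ be a spherical drawing. A point $o\in S^2$ is \emph{generic} if it lies on no great circle through two vertices. Every region contains a generic point. For linearly independent $a,b,c\in S^2$, let $\Delta(a,b,c)$ be the open spherical triangle consisting of the unit vectors that are positive combinations of $a,b,c$. For a generic point $o$ and an edge $pq$, let
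\[
t_o(pq):=\text{the number of vertices in }\Delta(o,-p,-q).
\]

\begin{lemma}\label{lem:side}
Let $o$ be a generic point of a region $R$, and let $pq$ be an edge. Let $H$ be the open hemisphere that contains $o$ and has $p$ and $q$ on its boundary. If $H$ contains $h$ vertices, then one side of $pq$ with respect to $R$ has exactly $h-t_o(pq)$ vertices.
\end{lemma}

\begin{proof}
Direct $pq$ so that $H$ is to its left, and let $r$ be a third vertex. If $r\notin H$, then $\Delta(p,q,r)$ is to the right of the curve $pqr$ and is disjoint from $H$. The disk on the left then contains $o$, so $r$ is on the right of $pq$.

If $r\in H$, then the disk on the left is $\Delta(p,q,r)$. Thus $r$ is on the left of $pq$ unless $o\in\Delta(p,q,r)$. Solving $o=\alpha p+\beta q+\gamma r$ for $r$ shows that
\begin{equation}\label{eq:swap}
o\in\Delta(p,q,r)\iff r\in\Delta(o,-p,-q).
\end{equation}
Since $\Delta(o,-p,-q)\subset H$, exactly $h-t_o(pq)$ vertices are on the left.
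\end{proof}

\subsection{Bounding the number of ${\le}{\le}k$-edges from above}

\begin{lemma}\label{lem:sum}
If $o$ is a generic point for a balanced drawing of $K_n$, then
\[
\sum_e t_o(e)\le3\binom{n/2+1}{3}.
\]
\end{lemma}

\begin{proof}
Let $\tau(o)$ be the number of triples of vertices whose triangle $\Delta$ contains $o$. By~\eqref{eq:swap}, the sum is $3\tau(o)$.

Move $o$ to $-o$ along a path that avoids the vertices and the crossings, and meets the edges transversally. When the path crosses an edge $pq$, it leaves the triangles $\Delta(p,q,r)$ with $r$ in one of the hemispheres determined by $pq$, and enters those with $r$ in the other. There are $(n-2)/2$ of each kind. Hence $\tau(o)=\tau(-o)$.

Now direct each edge from $p$ to $q$ if $\det(o,p,q)>0$. For any vertices $p,q,r$ we have
\[
\det(p,q,r)\,o=\det(o,q,r)\,p+\det(o,r,p)\,q+\det(o,p,q)\,r .
\]
So $\Delta(p,q,r)$ contains one of $o,-o$ exactly when $p,q,r$ span a directed cycle. A tournament with outdegrees $d_p$ has $\binom n3-\sum_p\binom{d_p}{2}$ directed triangles. For even $n$, convexity bounds this by $n(n^2-4)/24=2\binom{n/2+1}{3}$. Therefore $\tau(o)\le\binom{n/2+1}{3}$.
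\end{proof}

\begin{proposition}\label{pro:upper}
Let $D$ be a balanced drawing of $K_n$ and let $o$ be a generic point of a region $R$. Let $0\le k\le n/2-2$ and $u=n/2-2-k$. If at least $\lambda\binom n2$ edges $e$ satisfy $t_o(e)\ge u$, then
\[
\EE{k}(D,R)\le3\binom{k+3}{3}-\Bigl(\lambda-\frac34\Bigr)u\binom n2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:side}, $j(e)=n/2-1-t_o(e)$ for every edge $e$. Using Lemma~\ref{lem:sum}, we get
\begin{align*}
\EE{k}(D,R)=\sum_e\bigl(t_o(e)-u\bigr)_+
&=\sum_e t_o(e)-\sum_e\min\bigl(t_o(e),u\bigr)\\
&\le3\binom{n/2+1}{3}-\lambda u\binom n2 .
\end{align*}
Since $n/2+1=(k+3)+u$, Pascal's rule gives
\[
\binom{n/2+1}{3}\le\binom{k+3}{3}+u\binom{n/2}{2}.
\]
Finally, $3\binom{n/2}{2}\le\frac34\binom n2$.
\end{proof}

\subsection{Constructing balanced drawings}

We describe vertices by signed points of the plane. For $x\in\mathbb R^2$ write $\hat x=(x,1)\in\mathbb R^3$. A point $x$ with sign $\epsilon_x\in\{1,-1\}$ represents the vertex $\epsilon_x\hat x/|\hat x|$. Our planar sets never contain three collinear points.

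The \emph{imbalance} of a line is the sum of the signs of the points strictly on one side, minus the corresponding sum on the other side. It equals the difference between the numbers of vertices in the two open hemispheres that correspond to the line. We call a set of an even number of signed points \emph{balanced} if each line through two of them has imbalance zero. Such a set gives a balanced drawing.

For example, the vertices of a convex polygon of even order, with alternating signs, form a balanced set. Indeed, the signs on either side of a chord $xy$ add up to $-(\epsilon_x+\epsilon_y)/2$.

The next lemma is in the spirit of Padrol's Gale sewing~\cite{Padrol} and of the blow-ups used by Mohar~\cite{Mohar}. What matters for us is that the direction of $\ell$ can be chosen freely.

\begin{lemma}\label{lem:blow}
Let $P$ be a balanced set, $x\in P$, and $\ell$ a line through $x$ and no other point of $P$. Let $b$ be an odd positive integer and $\delta>0$. Then $x$ can be replaced by $b$ signed points so that the resulting set is balanced and
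\begin{itemize}
\item[(i)] the new points are within distance $\delta$ of $x$, and their signs add up to $\epsilon_x$;
\item[(ii)] every line through two new points makes an angle less than $\delta$ with $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Rotate $\ell$ about $x$ until it first meets another point of $P$. The resulting line has imbalance zero, so $\ell$ has imbalance $\pm1$. Choose orthonormal coordinates with origin $x$ and horizontal axis $\ell$, such that the sum of the signs above $\ell$ minus the sum below is $-\epsilon_x$. For small $\xi>0$, replace $x$ by the points
\[
x_i=(\xi i,\xi^2i^2),\qquad \epsilon_i=(-1)^{i-1}\epsilon_x,\qquad 1\le i\le b .
\]
Then (i) and (ii) hold, and no three points are collinear. There are three kinds of lines to check.

A line through two old points has all the new points on the side where $x$ was. Their signs add up to $\epsilon_x$, so its imbalance is still zero.

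A line through an old point $y$ and a new point $x_i$ splits the other old points as the line $yx$ did, so they contribute zero. It is transversal to $\ell$, and so it separates $x_1,\dots,x_{i-1}$ from $x_{i+1},\dots,x_b$. These two groups have the same sum of signs, namely $0$ if $i$ is odd and $\epsilon_x$ if $i$ is even.

A line through $x_i$ and $x_j$ splits the old points as $\ell$ did, so they contribute $-\epsilon_x$. The new points with indices between $i$ and $j$ are below the line, and their signs add up to $-(\epsilon_i+\epsilon_j)/2$. The remaining new points are above it. Thus the new points contribute
\[
(\epsilon_x-\epsilon_i-\epsilon_j)+(\epsilon_i+\epsilon_j)=\epsilon_x ,
\]
and the imbalance is again zero.
\end{proof}

We apply Lemma~\ref{lem:blow} at many scales, with a different direction at each scale. A typical point then has a large cluster close to it in nearly every direction. One of these clusters will fall into the corner of $\Delta(o,-p,-q)$ at $-p$, provided that this corner is not too narrow. The next lemma controls the corners.

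Let $M=400$, and let $c_1,\dots,c_M$ be the vertices of a regular polygon inscribed in the unit circle.

\begin{lemma}\label{lem:sector}
There are $\theta,\rho>0$ with the following property. For every $o\in S^2$, all but at most $M-1$ of the pairs $\{a,b\}\subset\{1,\dots,M\}$ satisfy this condition.

If $x$ and $y$ are signed points within distance $\rho$ of $c_a$ and $c_b$, respectively, and they represent the vertices $p$ and $q$, then there is an open circular sector with apex $x$, radius $2\rho$ and angle $\theta$ in which every point with sign $-\epsilon_x$ represents a point of $\Delta(o,-p,-q)$. The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
For each $o$, at most $M-1$ of the determinants $\det(o,\hat c_a,\hat c_b)$, $a<b$, vanish. Indeed, if two vanishing pairs share an index $a$, then $o$ is a multiple of $\hat c_a$ and only the pairs containing $a$ vanish. Otherwise there are at most $M/2$ vanishing pairs.

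The $M$th smallest of the numbers $|\det(o,\hat c_a,\hat c_b)|$ is therefore a positive continuous function of $o\in S^2$. Let $\gamma>0$ be its minimum. We verify the condition for every pair with $|\det(o,\hat c_a,\hat c_b)|\ge\gamma$. Take $\rho\le1$ so small, depending only on $\gamma$, that $|\det(o,\hat x,\hat y)|\ge\gamma/2$.

For $w\in\mathbb R^2$ write
\[
(w,0)=\alpha(w)\,o+\beta(w)\,\hat y+\mu(w)\,\hat x .
\]
By Cramer's rule, $|\alpha|,|\beta|,|\mu|\le C|w|$, where $C$ depends only on $\gamma$. Comparing third coordinates gives $|\mu|\le|\alpha|+|\beta|$, and hence $|w|\le C'(|\alpha|+|\beta|)$ for an absolute constant $C'$. So the linear map $w\mapsto(\alpha,\beta)$ and its inverse have bounded norm. It follows that the inequalities
\[
\epsilon_x\,\alpha(w)<0,\qquad \epsilon_x\epsilon_y\,\beta(w)>0
\]
define an open angle of size at least some $\theta=\theta(\gamma)>0$. Decrease $\rho$ so that $2\rho C<1$. If $w$ lies in this angle and $|w|<2\rho$, then
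\[
-\epsilon_x\bigl(\hat x+(w,0)\bigr)
=(-\epsilon_x\alpha)\,o+(1+\mu)(-\epsilon_x\hat x)+(\epsilon_x\epsilon_y\beta)(-\epsilon_y\hat y)
\]
is a positive combination of $o$, $-p$ and $-q$.
\end{proof}

\begin{proposition}\label{pro:construct}
There is an $\eta>0$ such that for every sufficiently large even $n$ there is a balanced drawing of $K_n$ in which, for every generic point $o$, at least $0.98\binom n2$ edges $e$ satisfy $t_o(e)\ge\eta n$.
\end{proposition}

\begin{proof}
Take $\theta$ and $\rho$ from Lemma~\ref{lem:sector}. Let $L=\lceil2\pi/\theta\rceil$, choose an odd $B$ with $(1-2/B)^L>0.99$, and put $N=MB^L$ and $\eta=1/(3N)$. None of these numbers depends on $n$.

Let $P_0=\{c_1,\dots,c_M\}$ with alternating signs, and let $r_0=\rho/2$. For $i=1,\dots,L$, obtain $P_i$ from $P_{i-1}$ by applying Lemma~\ref{lem:blow} to each point in turn, with $b=B$. The points that replace $z$ are the \emph{children} of $z$, and they are \emph{siblings} of each other. We choose $\ell$ and $\delta$ so that children are within $r_{i-1}/2$ of their parent, and every line through two siblings makes an angle less than $\theta/8$ with the direction $i\pi/L$.

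Having built $P_i$, choose $0<r_i\le r_{i-1}/2$ so small that, for any two siblings $z,z'\in P_i$, every vector from a point within $r_i$ of $z$ to a point within $r_i$ of $z'$ makes an angle less than $\theta/8$ with $z'-z$.

The set $P_L$ has $N$ points. Since $n$ and $N$ are even, we can write $n$ as a sum of $N$ odd numbers, each within $2$ of $n/N$. Use Lemma~\ref{lem:blow} once more to replace the points of $P_L$ by these numbers of children, each within $r_L/2$ of its parent. The result is a balanced set $P$ of $n$ points. By construction, the descendants in $P$ of any $z\in P_i$ lie within $r_i$ of $z$. There are at least $n/N-2$ of them and their signs add up to $\pm1$. For large $n$, at least $\eta n$ of them therefore have each sign.

Order each family of siblings in $P_i$ along the direction $i\pi/L$. Call $x\in P$ \emph{inner} if none of its ancestors in $P_1,\dots,P_L$ is first or last among its siblings. For large $n$, at least $0.99n$ points are inner.

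We claim that if $x$ is inner, then every open sector $S$ with apex $x$, radius $2\rho$ and angle $\theta$ contains at least $\eta n$ points of each sign. The $2L$ directions $i\pi/L$ and $i\pi/L+\pi$, for $1\le i\le L$, are spaced at most $\theta/2$ apart. One of them, with index $i$, is within $\theta/4$ of the bisector of $S$. The ancestor $z\in P_i$ of $x$ is neither first nor last among its siblings, so it has a sibling $z'$ such that $z'-z$ is within $\theta/8$ of this direction. For each descendant $x'\in P$ of $z'$, the vector $x'-x$ then makes an angle less than $\theta/8+\theta/8+\theta/4=\theta/2$ with the bisector. Also $|x'-x|\le\rho$, because $x$ and $x'$ have the same ancestor in $P_0$. So $S$ contains all the descendants of $z'$, which proves the claim.

Now fix a generic $o$. By the claim and Lemma~\ref{lem:sector}, an edge $e$ has $t_o(e)\ge\eta n$ unless one of the following holds:
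\begin{itemize}
\item its ends have the same ancestor in $P_0$;
\item the ancestors of its ends in $P_0$ form one of the at most $M-1$ exceptional pairs;
\item neither of its ends is inner.
\end{itemize}
Each point of $P_0$ has $n/M+O(1)$ descendants in $P$. So these cases account for at most
\[
\Bigl(\frac1M+\frac2M+0.01^2+o(1)\Bigr)\binom n2<0.02\binom n2
\]
edges, where the error term does not depend on $o$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Take $\eta$ from Proposition~\ref{pro:construct}. Let $k$ be as in the theorem and put $m=n/2-k$, so that $12\le m\le\eta n$.

If $n$ is even, let $D_n$ be the drawing of Proposition~\ref{pro:construct}. It has $Z(n)$ crossings by Proposition~\ref{pro:SW}. For any region $R$, Proposition~\ref{pro:upper} applies with $\lambda=0.98$ and $u=m-2$, and gives
\[
3\binom{k+3}{3}-\EE{k}(D_n,R)\ge0.23\,(m-2)\binom n2\ge\frac{mn^2}{20}.
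\]

If $n$ is odd, obtain $D_n$ from $D_{n+1}$ by deleting a vertex. It too has $Z(n)$ crossings, by Proposition~\ref{pro:SW}. Every region $R$ of $D_n$ contains a region $R'$ of $D_{n+1}$. Deleting a vertex lowers each $j(e)$ by at most one, so $\EE{k}(D_n,R)\le\EE{k+1}(D_{n+1},R')$. Apply Proposition~\ref{pro:upper} to $D_{n+1}$ and $k+1$, where now $u=m-5/2$. Since
\[
3\binom{k+4}{3}-3\binom{k+3}{3}=3\binom{k+3}{2}\le\frac34\binom{n+1}{2},
\]
we obtain
\[
3\binom{k+3}{3}-\EE{k}(D_n,R)\ge\Bigl(0.23\Bigl(m-\frac52\Bigr)-\frac34\Bigr)\binom{n+1}{2}\ge\frac{mn^2}{20}.
\]
\hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor:far}]
Let $D'$ be a good drawing obtained from $D_n$ by redrawing at most $cn^2$ edges, and let $R'$ be a region of $D'$. Choose $o\in R'$ generic for $D_n$, and let $R$ be the region of $D_n$ that contains $o$.

At most $cn^3$ triangles contain a redrawn edge. Every other triangle has the same orientation with respect to $o$ in the two drawings. Reversing a triangle changes the number of vertices on the left of three edges by one each. Hence
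\[
\EE{k}(D',R')\le\EE{k}(D_n,R)+3cn^3 .
\]
For $k=\lceil(\frac12-\eta)n\rceil$ and large $n$, Theorem~\ref{th:main} gives $\EE{k}(D_n,R)\le3\binom{k+3}{3}-\eta n^3/40$. So any $c<\eta/120$ works.
\end{proof}

\section{The ${\le}{\le}k$-edges of equidistributed drawings}\label{sec:moon}

For evenly spread vertices, Lemma~\ref{lem:side} turns $j(e)$ into the area of a triangle. Let $A$ be the area of the spherical triangle spanned by three independent uniform points of $S^2$, and put $X=A/(2\pi)$. The density of $A$ on $(0,2\pi)$ is classical (see Finch and Jones~\cite{FJ}):
\begin{equation}\label{eq:density}
f(a)=-\frac{(g-6)\cos a-6(a-2\pi)\sin a-2(g+3)}{16\pi\cos^4(a/2)},\qquad g=a^2-4\pi a+3\pi^2 .
\end{equation}

\begin{lemma}\label{lem:phi}
For $0\le s\le1$ we have $\mathbb E\,(X-s)_+=\varphi(s)$. Moreover, $\varphi(s)<(1-s)^3/4$ for $0<s\le1/3$.
\end{lemma}

\begin{proof}
Put $G(s)=(1-2s)(3-2s)$. The function $G(s)\tan\pi s$ is analytic on $[0,1]$, and~\eqref{eq:phi} says that
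\begin{equation}\label{eq:prim}
16\varphi(s)=\frac{d}{ds}\Bigl(s+\frac{G(s)\tan\pi s}{\pi}\Bigr).
\end{equation}
Differentiating twice more, and writing $S=\cos^{-2}\pi s$, we find
\[
8\varphi''(s)=\pi^2G(s)\,(3S^2-2S)+3\pi G'(s)\,S\tan\pi s+12S .
\]
Substituting $a=2\pi s$ and $g=\pi^2G(s)$ in~\eqref{eq:density} shows that $\varphi''(s)=2\pi f(2\pi s)$, which is the density of $X$. Also $\varphi(1)=\varphi'(1)=0$, because $G(1)=-1$ and $G'(1)=0$. These properties characterize $\mathbb E\,(X-s)_+$.

In particular $\varphi$ is convex, and so is $\varphi_0(s):=(1-s)^3/4$. From~\eqref{eq:phi},
\[
\varphi(0)=\tfrac14,\qquad\varphi(\tfrac1{10})<0.1708,\qquad\varphi(\tfrac14)<0.0994,\qquad\varphi(\tfrac13)<0.0732 .
\]
Let $T_z$ be the tangent line of $\varphi_0$ at $z$. Then
\begin{align*}
T_0(0)&=\tfrac14, & T_{1/6}(\tfrac1{10})&>0.179, & T_{1/3}(\tfrac14)&>0.101,\\
T_0(\tfrac1{10})&=0.175, & T_{1/6}(\tfrac14)&>0.101, & T_{1/3}(\tfrac13)&>0.074 .
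\end{align*}
By the convexity of $\varphi$, it lies strictly below $T_0$ on $(0,\frac1{10}]$, below $T_{1/6}$ on $[\frac1{10},\frac14]$, and below $T_{1/3}$ on $[\frac14,\frac13]$. Each of these lines lies below $\varphi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moon}]
Choose for each $n$ a region $R_n$, a generic point $o_n\in R_n$, and an integer $k_n$ with $0\le k_n\le\lfloor n/2\rfloor-2$. By compactness, it suffices to prove the asymptotic formula along subsequences on which $o_n\to o$ and $k_n/n\to\kappa$.

Suppose that $p_n\to p$ and $q_n\to q$ are vertices, and that $\det(o,p,q)\ne0$. Great circles have measure zero. So the proportion of the vertices in either hemisphere determined by $p_nq_n$ tends to $1/2$. Similarly, the proportion in $\Delta(o_n,-p_n,-q_n)$ tends to $A(p,q)/(4\pi)$, where $A(p,q)$ is the area of $\Delta(o,-p,-q)$. By Lemma~\ref{lem:side},
\[
\frac{\bigl(k_n+1-j(p_nq_n)\bigr)_+}{n}\longrightarrow\frac12\Bigl(\frac{A(p,q)}{2\pi}-(1-2\kappa)\Bigr)_+ .
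\]
The left-hand sides are bounded, and the condition $\det(o,p,q)\ne0$ holds for almost all $(p,q)$. The uniform measure on ordered pairs of distinct vertices converges weakly to the uniform measure on $S^2\times S^2$. Hence the average of the left-hand side over all edges converges to the expectation of the right-hand side, for independent uniform $p$ and $q$.

By rotational symmetry, $A(p,q)$ has the same distribution as $A$. Multiplying by $n\binom n2$ and using Lemma~\ref{lem:phi}, we obtain
\[
\EE{k_n}(D,R_n)=\frac{n^3}{4}\,\varphi(1-2\kappa)+o(n^3).
\]

Finally, $3\binom{k+3}{3}=\frac{n^3}{4}\varphi_0(1-2k/n)+O(n^2)$. If $n/3\le k\le(\frac12-\varepsilon)n$, then $1-2k/n$ lies in $[2\varepsilon,\frac13]$. On this interval $\varphi_0-\varphi$ is bounded away from zero, by Lemma~\ref{lem:phi}.
\end{proof}

For instance, $\varphi(1/6)/\varphi_0(1/6)=0.926\ldots$, and $s=1/6$ corresponds to $k=5n/12$.

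One might try to replace $3\binom{k+3}{3}$ by some other function that is valid for all regions. This also loses a constant factor.

\begin{corollary}\label{cor:96}
Suppose that $F(n,k)\le\EE{k}(D,R)$ for all good drawings $D$ of $K_n$, all regions $R$, and all $0\le k\le\lfloor n/2\rfloor-2$. Then, for large $n$, substituting $F(n,k)$ for $\EE{k}(D,R)$ in~\eqref{eq:cr} gives less than $0.96\,Z(n)$.
\end{corollary}

\begin{proof}
Each $\EE{k}$ has a positive coefficient in~\eqref{eq:cr}. Hill's drawing has $Z(n)$ crossings and a certifying region~\cite{shell}, so for that region equality holds in~\eqref{eq:bound} for every $k$. Hence $F(n,k)\le3\binom{k+3}{3}$.

Use this bound for $k<n/3$, and Theorem~\ref{th:moon} for $k\ge n/3$. By~\eqref{eq:prim}, the substitution gives at most
\[
\frac{n^4}{4}\Bigl(\int_0^{1/3}\varphi+\int_{1/3}^1\varphi_0\Bigr)+o(n^4)
=\frac{n^4}{64}\Bigl(\frac13+\frac{7\sqrt3}{9\pi}+\frac{16}{81}\Bigr)+o(n^4).
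\]
The last bracket is $0.9596\ldots$, and $Z(n)=n^4/64+O(n^3)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Balko, Fulek and Kyn\v cl~\cite{BFK} conjectured that
\[
\sum_{i=0}^{k}\EE{i}(D,R)\ge3\binom{k+4}{4}
\]
for every good drawing, every region and every $k<n/2-1$. We have neither proved nor disproved this. Our examples are consistent with it. In a drawing with $Z(n)$ crossings the total in~\eqref{eq:cr} is fixed, so a shortage of ${\le}{\le}k$-edges for large $k$ is paid for by an excess for smaller $k$. Theorem~\ref{th:main} shows that the additional summation cannot be traded for a good choice of region, even in crossing-minimal drawings.

When~\cite{shell} was written, its authors noted that the known infinite families of drawings with $Z(n)$ crossings were small alterations of cylindrical or 2-page constructions. Further families have since been described~\cite{nonshell,Mohar,SW}. Corollary~\ref{cor:far} gives a precise sense in which some optimal drawings are of a different kind: they differ from every $s$-shellable drawing with $s\ge n/2$ in a positive fraction of their edges.

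We made no attempt to optimize the constants in Proposition~\ref{pro:construct}, and the threshold on $n$ that it gives is very large. It would be interesting to find the least $n$ for which $K_n$ has a crossing-minimal drawing with no certifying region.

\end{document}
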